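\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}{Conjecture}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\asc}{\mathsf{asc}}
\newcommand{\des}{\mathsf{des}}
\newcommand{\ides}{\mathsf{ides}}
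\newcommand{\iasc}{\mathsf{iasc}}
\newcommand{\rma}{\mathsf{rma}}
\newcommand{\LMI}{\mathsf{LMI}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tc}{\mathtt{c}}
\newcommand{\td}{\mathtt{d}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rR}{\mathrm{R}}
\newcommand{\rD}{\mathrm{D}}

\title[Burstein's remaining conjectures]{Burstein's remaining permutation conjectures, $0021$-avoiding inversion sequences, and double Eulerian distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burstein conjectured that three permutation classes are enumerated by the OEIS sequence A218225. Chern, Fu and Lin settled the first class, and showed by generating functions that its inverse descents are equidistributed with the ascents of $0021$-avoiding inversion sequences. We link the three classes and these inversion sequences by explicit bijections. This proves Burstein's conjecture in full, together with both multivariate equidistribution conjectures of Chern, Fu and Lin, and gives a bijective proof of their theorem. We also determine the joint distribution of descents and inverse descents over the second and third classes.
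\end{abstract}

\subjclass[2020]{05A05, 05A15, 05A19}
\maketitle

\section{Introduction}

Different pattern restrictions often lead to the same counting sequence. Explaining such coincidences by bijections has been a theme of the subject since the work of Simion and Schmidt \cite{SS}; see \cite{Kit} for an account. After the papers of Corteel \textit{et al.}~\cite{CMSW} and Mansour--Shattuck \cite{MS}, the theme has come to include inversion sequences. One example is the bijection of Lin and Kim \cite{LK} between $021$-avoiding inversion sequences and $(2413,4213)$-avoiding permutations.

Write $\fS_n$ for the set of permutations of $[n]:=\{1,\ldots,n\}$, and $\bI_n:=\{(e_1,\ldots,e_n):0\le e_i<i\}$ for the set of \textit{inversion sequences} of length $n$. A word \textit{avoids} a pattern $P$ if none of its subsequences is order isomorphic to $P$. The members of $\fS_n$ and $\bI_n$ avoiding $P_1,\ldots,P_r$ form the sets $\fS_n(P_1,\ldots,P_r)$ and $\bI_n(P_1,\ldots,P_r)$. We are concerned with
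\begin{gather*}
\fA_n:=\fS_n(3124,42153,24153),\qquad \fB_n:=\fS_n(2134,42153,24153),\\
\fC_n:=\fS_n(2143,42135,24135).
\end{gather*}
Their unions over $n\ge1$ are denoted by $\fA$, $\fB$ and $\fC$.

Let $\cA(x,t)=x+(1+t)x^2+(1+4t+t^2)x^3+\cdots$ be the power series without constant term that satisfies
\begin{equation}\label{eq:A}
\cA=(1+\cA)\big(x+t\cA^2-xt^2\cA^2\big).
\end{equation}
The coefficients $a(n):=[x^n]\cA(x,1)$ are $1,2,6,23,101,480,\ldots$. In 2017, Burstein made the following conjecture \cite[A218225]{OEIS}.

\begin{conjecture}[Burstein]\label{conj:B}
For $n\ge1$, we have $|\fA_n|=|\fB_n|=|\fC_n|=a(n)$.
\end{conjecture}

Hong and Li \cite{HL} conjectured that $|\bI_n(0021)|=a(n)$ as well. Their conjecture was proved by Chern, Fu and Lin \cite{CFL} and by Mansour \cite{Man}. To state the finer results of \cite{CFL}, we need some statistics. For a word $w$ and a permutation $\pi$, these are
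\begin{itemize}[leftmargin=*,label=$\triangleright$]
\item \textit{the number of \textbf{asc}ents}: $\asc(w):=|\{i:w_i<w_{i+1}\}|$;
\item \textit{the number of \textbf{des}cents}: $\des(w):=|\{i:w_i>w_{i+1}\}|$;
\item \textit{their \textbf{i}nverse versions}: $\iasc(\pi):=\asc(\pi^{-1})$ and $\ides(\pi):=\des(\pi^{-1})$;
\item \textit{the number of \textbf{r}ight-to-left \textbf{ma}xima}: $\rma(\pi):=|\{i:\pi_i>\pi_j\text{ for all }j>i\}|$;
\item \textit{the positions of \textbf{l}eft-to-right \textbf{mi}nima}: $\LMI(\pi):=\{i:\pi_i<\pi_j\text{ for all }j<i\}$.
\end{itemize}

The main theorem of \cite{CFL} says that $\cA(x,t)$ is the generating function both of $\ides$ over $\fA_n$ and of $\asc$ over $\bI_n(0021)$. The two series are computed separately, the second by the kernel method. The classes $\fB_n$ and $\fC_n$ were left open there, and two refinements were proposed \cite[Conjectures 6.1 and 6.2]{CFL}.

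\begin{conjecture}[Chern--Fu--Lin]\label{conj:CFL}
\textup{(i)} The triple $(\LMI,\rma,\ides)$ is equidistributed over $\fA_n$ and $\fB_n$. \textup{(ii)} The pair $(\des,\ides)$ over $\fB_n$ is equidistributed with $(\asc,\iasc)$ over $\fC_n$.
\end{conjecture}

To our knowledge, none of these questions has been answered since. Our main result answers all of them.

\begin{theorem}\label{th:main}
For every $n\ge1$, there are explicit bijections
$$\bI_n(0021)\xrightarrow{\ \Lambda\ }\fA_n\xrightarrow{\ \Phi\ }\fB_n\xrightarrow{\ \Psi\ }\fC_n$$
such that
\begin{align}
\asc(e)&=\ides(\Lambda(e)),\label{eq:Lambda}\\
(\LMI,\rma,\ides)(\pi)&=(\LMI,\rma,\ides)(\Phi(\pi)),\label{eq:Phi}\\
(\des,\ides)(\pi)&=(\asc,\iasc)(\Psi(\pi)).\label{eq:Psi}
\end{align}
Moreover, $\cA(x,t)$ is the generating function of $\asc$ over $\bI_n(0021)$, of $\ides$ over $\fA_n$ and over $\fB_n$, and of $\iasc$ over $\fC_n$.
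\end{theorem}

\begin{corollary}
Conjectures \ref{conj:B} and \ref{conj:CFL} are true.
\end{corollary}

The constructions also give two refinements of $\cA(x,t)$.

\begin{theorem}\label{th:gf}
The series $F=\sum x^{|\pi|}t^{\ides(\pi)}r^{\rma(\pi)}$, summed over either $\fA$ or $\fB$, satisfies
\begin{equation}\label{eq:rma}
F=xr(1+tF)\left(1+\frac{F}{r-tF(1+F)}\right).
\end{equation}
Next, put $\kappa:=xt/(1-xst)$, and let $\xi_\pm=\pm\sqrt{s}+O(x)$ be the power series roots of
\begin{equation}\label{eq:quartic}
t\xi^2(1-\kappa\xi)(1+s\kappa)=(1+\kappa\xi^2)\big(\kappa\xi^2+s(1-t)\kappa\xi+st\big).
\end{equation}
Then
\begin{equation}\label{eq:double}
\sum_{\pi\in\fB}x^{|\pi|}s^{\des(\pi)}t^{\ides(\pi)}=\sum_{\pi\in\fC}x^{|\pi|}s^{\asc(\pi)}t^{\iasc(\pi)}=-\frac{\kappa\,\xi_+\xi_-}{st}.
\end{equation}
\end{theorem}

The map $\Psi$ further restricts to an infinite family of subclasses; see Corollary \ref{cor:family}.

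\section{A common description of the three classes}

A word with distinct entries is an \textit{interval} if its entries form a possibly empty set of consecutive integers. For an entry $z$ of a permutation $\pi$, we define two subwords of $\pi$:
\begin{itemize}[leftmargin=*,label=$\triangleright$]
\item $G(z)$ consists of the entries to the right of $z$ that exceed $z$;
\item $O(z)$ consists of the entries $c$ such that $bzc$ is an occurrence of $213$ for some $b$.
\end{itemize}

\begin{lemma}\label{le:local}
A permutation belongs to $\fA$, $\fB$ or $\fC$, respectively, if and only if every $O(z)$ is an interval that is a prefix of $G(z)$, a decreasing interval, or an increasing interval.
\end{lemma}

\begin{proof}
A value that lies between two entries of $O(z)$ is missing from $O(z)$ exactly when it stands to the left of $z$. So $O(z)$ fails to be an interval exactly when $z$ is the $1$ in an occurrence of
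$$24135,\quad 42135,\quad 24153\quad\text{or}\quad 42153.$$
The first two of these contain $3124$ and $2134$, and the last two contain $2143$. Hence all three classes avoid all four patterns (cf.~\cite[Lemma 2.1]{CFL}).

Now suppose that $O(z)$ is an interval. Clearly $z$ is the $1$ of a $2134$ (resp.~$2143$) if and only if $O(z)$ is not decreasing (resp.~not increasing). If $bzcc'$ is an occurrence of $3124$, then $c'\in O(z)$ and $b\notin O(z)$, so $c\notin O(z)$. Thus $O(z)$ is not a prefix of $G(z)$. Conversely, suppose that $c\in G(z)\setminus O(z)$ precedes $c'\in O(z)$, and let $bzc'$ be an occurrence of $213$. Then $c<b$, so $bzcc'$ is an occurrence of $3124$.
\end{proof}

\section{Burstein's second conjecture with left-to-right minima}

In this section, $\fX$ is either $\fA$ or $\fB$. We write $1\oplus\beta$ (resp.~$1\ominus\beta$) for the result of putting a new smallest (resp.~largest) entry in front of $\beta$. No forbidden pattern begins with its smallest or largest entry. Hence, for nonempty $\beta$, each of these permutations lies in $\fX$ if and only if $\beta$ does. All numerical statistics vanish on the empty permutation $\varnothing$.

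Call a permutation $\tau$ a \textit{tail} if $|\tau|=1$ or $\tau_1>\tau_2$. Put $\|\tau\|:=|\tau|$ if $\tau$ begins with its largest entry, and $\|\tau\|:=|\tau|-1$ otherwise. The following operation extends the inflation of a last entry that was used in \cite[Lemma 2.3]{CFL}.

\begin{definition}
Let $\sigma$ be a permutation with last entry $h\ne1$, and let $\tau=mS$ be a tail with first entry $m$. Let $H$ be the subword of $S$ formed by the entries exceeding $m$. We define $\sigma\circ\tau:=\sigma'S'$ as follows.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $H$ is empty, then $\sigma'$ is $\sigma$ with $m-1$ added to each entry, and $S'=S$.
\item Otherwise, $\sigma'$ arises from $\sigma$ by deleting $h$, adding $m-1$ to the entries below $h$, and adding $m+|H|-2$ to those above $h$. The word $S'$ arises from $S$ by adding $h-2$ to the entries of $H$.
\end{enumerate}
\end{definition}

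For instance, $132\circ21543=261543$. Write $H'$ for the image of $H$ in $S'$. The entry $1$ of $\sigma$ always becomes $m$. In case (2), the entries of $\sigma\circ\tau$ that are at least $m$ form the word $\sigma'H'$, which is a copy of $\sigma$ with $h$ inflated to the interval $H'$.

\begin{lemma}\label{le:glue}
\textup{(a)} We have $\sigma\circ\tau\in\fX$ if and only if $\sigma,\tau\in\fX$.

\textup{(b)} Let $\pi\in\fX$, and let $\pi_j$ be a left-to-right minimum with a larger entry somewhere to its right. Then $\pi=\sigma\circ\tau$ for a unique pair $(\sigma,\tau)$ with $\sigma_j=1$.

\textup{(c)} If $\pi=\sigma\circ\tau$, then
\begin{gather*}
|\pi|=|\sigma|+\|\tau\|-1,\qquad \ides(\pi)=\ides(\sigma)+\ides(\tau),\\
\rma(\pi)=\rma(\sigma)+\rma(\tau)-1,\\
\LMI(\pi)=\LMI(\sigma)\cup\{i+|\pi|-|\tau|:i\in\LMI(\tau),\ i\ge2\}.
\end{gather*}
\end{lemma}

\begin{proof}
(a) Both $\sigma$ and $\tau$ occur as patterns in $\sigma\circ\tau$. For the converse, we check Lemma \ref{le:local} at each entry $z$ of $\sigma\circ\tau$.

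If $z$ lies in $\sigma'$, then $G(z)$ and $O(z)$ come from the corresponding words of $\sigma$ by relabelling and, in case (2), substituting $H'$ for $h$. This preserves intervals and prefixes. For $\fX=\fB$, it also preserves decreasing words, since $H$ is a subword of the decreasing word $O(\tau_2)$ of $\tau$.

Now let $z$ lie in $S'$. Suppose that $bzc$ is an occurrence of $213$ with $b$ in $\sigma'$. Then $z\notin H'$, since otherwise $b$ would lie between two entries of the interval $H'$. So $z<m\le b$, and $mzc$ is also an occurrence of $213$. Thus $G(z)$ and $O(z)$ can be computed within $mS'$, which is a copy of $\tau$. In $\tau$, the word corresponding to $O(z)$ is an interval that misses $m$, so it lies either below $m$ or inside $H$. In both cases $O(z)$ is an interval.

(b) Put $m=\pi_j$. We must take $\sigma'$ to be the longest prefix of $\pi$ with all entries at least $m$, and $S'$ to be the rest. If $S'$ is nonempty with first entry $z$, then its entries exceeding $m$ form the word $O(z)$, which is an interval $H'$. We obtain $\tau$ by standardizing $mS'$. We obtain $\sigma$ by standardizing $\sigma'$, followed by one entry of $H'$ if there is one. By hypothesis, $\sigma$ does not end in $1$.

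(c) The formulas for $|\pi|$ and $\LMI$ are immediate. The entries of $\pi$ that are at least $m$ contribute $\ides(\sigma)+\ides(H)$ inverse descents. Those that are at most $m$ contribute $\ides(\tau)-\ides(H)$. Finally, an entry of $\sigma'$ or $S'$ is a right-to-left maximum exactly when it comes from one of $\sigma$ or $S$. The one right-to-left maximum that is lost is $\tau_1$ in case (1), and $h$ in case (2).
\end{proof}

Let $\cW(\fX):=\{\omega\in\fX:\omega_2=1,\ \omega_1<|\omega|\}$. Note that $\sigma\circ\tau$ begins with its largest entry if and only if $\sigma$ does. Taking $j=1$ and $j=2$ in Lemma \ref{le:glue}, we get two unique factorizations, in which $\tau$ runs over all tails in $\fX$:
\begin{align}
\{\pi\in\fX:\pi_1<|\pi|\}&=\{(1\oplus\beta)\circ\tau:\beta\in\fX\},\label{eq:fac1}\\
\{\pi\in\fX:\pi\text{ is a tail},\ \pi_1<|\pi|\}&=\{\omega\circ\tau:\omega\in\cW(\fX)\}.\label{eq:fac2}
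\end{align}

\begin{lemma}\label{le:Theta}
There is a bijection $\Theta:\fX\times(\fX\cup\{\varnothing\})\to\cW(\fX)$ such that $\omega=\Theta(\eta,\mu)$ satisfies
\begin{gather*}
|\omega|=|\eta|+|\mu|+2,\qquad \ides(\omega)=\ides(\eta)+\ides(\mu)+1,\\
\rma(\omega)=\rma(\eta)+\rma(\mu).
\end{gather*}
\end{lemma}

\begin{proof}
For $\fX=\fA$, put $m=|\mu|+2$ and define the concatenation
\begin{equation}\label{eq:ThetaA}
\Theta(\eta,\mu):=m\ 1\ (\eta+m)\ (\mu+1),
\end{equation}
where the additions are entrywise. Every member of $\cW(\fA)$ has this form, because $O(1)$ is a prefix of $G(1)$. For $z$ in one of the last two factors, $G(z)$ and $O(z)$ can be computed within that factor. So the permutation \eqref{eq:ThetaA} lies in $\fA$ by Lemma \ref{le:local}. The three identities are clear.

Now let $\fX=\fB$. Each $\omega\in\cW(\fB)$ is of exactly one of three kinds.

\textbf{(1).} \textit{$\omega_3$ is the only entry exceeding $\omega_1$.} Then $\omega$ has the form \eqref{eq:ThetaA} with $\eta=1$. As above, $\mu$ can be any member of $\fB\cup\{\varnothing\}$.

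\textbf{(2).} \textit{$\omega_3$ and some other entry exceed $\omega_1$.} Since $O(1)$ decreases, $\omega$ arises from a unique $\omega'\in\cW(\fB)$ by inserting a new largest entry in position $3$. This insertion is allowed for every $\omega'$: it extends $O(1)$ to a longer decreasing interval and changes no other $O(z)$.

\textbf{(3).} \textit{$\omega_3<\omega_1$.} By \eqref{eq:fac2}, $\omega$ arises from a unique product $\rho=\omega'\circ\tau$, with $\omega'\in\cW(\fB)$, by inserting a new smallest entry in position $2$. This is allowed for every such $\rho$: the new word $O(1)$ is a shift of the old word $O(\rho_2)$, and each other $O(z)$ is only shifted.

By \eqref{eq:fac1}, each $\eta\in\fB$ likewise has exactly one of the forms $1$, $1\ominus\eta'$ and $(1\oplus\eta')\circ\tau$, with $\eta'\in\fB$. We define $\Theta(\eta,\mu)$ by construction (1), (2) or (3), respectively, using $\omega'=\Theta(\eta',\mu)$ and the same $\tau$.

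In the second case, the length, $\ides$ and $\rma$ all grow by $1$, both from $\eta'$ to $\eta$ and from $\omega'$ to $\omega$. In the third case, they grow on both sides by $\|\tau\|$, $\ides(\tau)$ and $\rma(\tau)-1$. Here we use Lemma \ref{le:glue}(c) and the fact that the new smallest entry precedes the old one. The lemma follows by induction on the length.
\end{proof}

These decompositions fit into a framework that will also serve for inversion sequences.

\begin{definition}
Let $\cX$ be a set equipped with a positive integer size $|\cdot|$ and a statistic $\nu$, and put $|\varnothing|=\nu(\varnothing)=0$. A \textit{code} over $\cX$ is a \textit{short code} $(\gamma)$ or a \textit{long code}
$$(\beta;\ \eta_1,\mu_1;\ \ldots;\ \eta_k,\mu_k;\ \gamma),\qquad k\ge0,$$
where $\beta,\eta_i\in\cX$ and $\mu_i,\gamma\in\cX\cup\{\varnothing\}$. Its size is one more than the total size of its components. Its $\nu$-value is the total $\nu$-value of its components, plus $k$ if the code is long, plus $1$ if $\gamma\ne\varnothing$. A \textit{coding} of $\cX$ is a bijection between $\cX$ and the set of codes over $\cX$ that preserves size and $\nu$.
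\end{definition}

\begin{lemma}\label{le:transfer}
Two sets with codings are related by a bijection that preserves size and $\nu$ and acts componentwise on codes. Each of them has generating function $\cA(x,t)$.
\end{lemma}

\begin{proof}
The components of a code are smaller than the code. So the componentwise rule defines the map recursively, and it is a bijection by induction on the size. The generating function $F$ of a set with a coding satisfies
$$F=x(1+tF)\left(1+\frac{F}{1-tF(1+F)}\right)=\frac{x(1+F)(1-t^2F^2)}{1-tF(1+F)},$$
which rearranges to \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Phi} and \eqref{eq:rma}]
Send a short code over $\fX$ to $\pi=1\ominus\gamma$, and a long code to
$$\pi=(1\oplus\beta)\circ\Big(\omega_1\circ\big(\cdots\circ(\omega_k\circ(1\ominus\gamma))\cdots\big)\Big),\qquad \omega_i:=\Theta(\eta_i,\mu_i).$$
By \eqref{eq:fac1}, repeated use of \eqref{eq:fac2}, and Lemma \ref{le:Theta}, this is a bijection onto $\fX$. We have $\|\omega_i\circ\tau\|=|\eta_i|+|\mu_i|+\|\tau\|$, so $|\pi|$ is the size of the code. Since $\ides$ is additive under $\circ$, we have a coding of $\fX$ with $\nu=\ides$. Let $\Phi:\fA\to\fB$ be the bijection of Lemma \ref{le:transfer}.

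By Lemmas \ref{le:glue}(c) and \ref{le:Theta}, $\rma(\pi)$ equals $1+\rma(\gamma)$ for a short code. For a long code, it is the total $\rma$ of the components minus $k$. This gives \eqref{eq:rma}. Moreover, $\LMI(1\oplus\beta)=\{1\}$ and $\LMI(\omega_i)=\{1,2\}$. So $\LMI(\pi)$ is determined by $\LMI(\gamma)$ and the list of sizes of the components, by the same rule in both classes. By induction, $\Phi$ preserves $\rma$ and $\LMI$.
\end{proof}

\begin{example}
The permutation $2134\in\fA$ has code $(1;12,\varnothing;\varnothing)$, and $\Phi$ fixes $1$ and $12$. In $\fB$, we have $\Theta(1,\varnothing)=213$ and $\Theta(12,\varnothing)=3124$. Hence $\Phi(2134)=3124$.
\end{example}

\section{A bijection for \texorpdfstring{$0021$}{0021}-avoiding inversion sequences}

We use Dyck words with three up letters $\ta,\tb,\tc$ and one down letter $\td$. Such a word is \textit{admissible} if every $\tc$ is immediately followed by $\ta$ or $\tc$, and no $\td$ is. Let $\cQ$ be the set of admissible words that begin with $\ta$ or $\tc$. Let $\cP$ be the set of all other admissible words, including the empty one. For any word $W$ in these letters, we define
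\begin{itemize}[leftmargin=*,label=$\triangleright$]
\item $\up(W)$, the number of up letters;
\item $\nu(W)$, the number of letters $\tc$ plus the number of maximal runs of $\tb$'s.
\end{itemize}

\begin{lemma}\label{le:Dyck}
There is a bijection $e\mapsto(m,W)$ from $\bigcup_{n\ge1}\bI_n(0021)$ to $\mathbb{Z}_{\ge0}\times(\cQ\cup\{\varnothing\})$ such that $|e|=m+1+\up(W)$ and $\asc(e)=m+\nu(W)$.
\end{lemma}

\begin{proof}
Send $(0,1,\ldots,m)$ to $(m,\varnothing)$. Every other inversion sequence is uniquely of the form
$$e=(0,1,\ldots,p-1,w_1,\ldots,w_N),\qquad N\ge1,\quad w_1\le p-1.$$
As observed in \cite[Lemma 3.1]{CFL}, $e$ avoids $0021$ if and only if $w$ avoids $021$. Indeed, the last three entries of an occurrence of $0021$ lie in $w$. Conversely, if $w_iw_jw_k$ is an occurrence of $021$, then $\min(w_1,w_i)$ appears twice in $e$ before $w_j$.

For $0\le i\le N$, put $m_i:=\min(p-1,w_1,\ldots,w_i)$ and
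$$S_i:=\{v:m_i<v\le p+i,\ w_1\cdots w_iv\text{ avoids }021\}.$$
Thus $S_0=\{p\}$. Given $w_1\cdots w_i$, the possible next entries are as follows.

\textbf{(1).} \textit{$w_{i+1}=m_i-j$, where $0\le j\le m_i$.} No new value is forbidden. So $S_{i+1}$ consists of $S_i$, the $j$ values in $(m_i-j,m_i]$, and $p+i+1$. We record $\tc^j\ta$.

\textbf{(2).} \textit{$i\ge1$, and $w_{i+1}$ is the $(j+1)$-th smallest element of $S_i$.} The newly forbidden values are the $j$ smallest elements of $S_i$. We get $S_{i+1}$ by removing them and adding $p+i+1$. We record $\td^j\tb$.

After $i$ records, the height of the recorded path is $|S_i|-1$. So the only constraint on $j$ in (2) is that the path stays nonnegative. Append $\td$'s to return to height zero, call the result $W\in\cQ$, and put $m=m_N$. The number of letters $\tc$ is $p-1-m$.

Conversely, any pair $(m,W)$ with $W\in\cQ$ determines $p$ by this relation. The word $W$ splits uniquely into records and final $\td$'s, and the records determine a valid $w$.

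We have $\up(W)=N+p-1-m$, which gives the formula for $|e|$. An entry of kind (1) never creates an ascent. An entry of kind (2) creates one unless $j=0$ and the previous entry is also of kind (2). Hence $\asc(w)$ is the number of runs of $\tb$'s, and $\asc(e)=p-1+\asc(w)=m+\nu(W)$.
\end{proof}

An admissible word whose initial run of up letters is $u$ factors uniquely as
$$[u;P_1,\ldots,P_{|u|}]:=u\,\td P_1\,\td P_2\cdots\td P_{|u|},\qquad P_i\in\cP.$$
For words in $\cQ$, the run $u$ ranges over the set $\cZ$ of nonempty words in $\ta,\tb,\tc$ that do not begin with $\tb$ and in which every $\tc$ is immediately followed by $\ta$ or $\tc$. For words in $\cP$, it is either $\tb^j$ with $j\ge0$, or $\tb^ju'$ with $j\ge1$ and $u'\in\cZ$.

Let $\cY$ be the set of nonempty finite sequences of members of $\cP$. Give a sequence $(P_i)$ the size $\sum(1+\up(P_i))$ and the $\nu$-value $\sum\nu(P_i)$.

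\begin{lemma}\label{le:Y}
There is a bijection $\Gamma$ from $\cQ$ to the set of long codes over $\cY$ such that $\Gamma(W)$ has size $1+\up(W)$ and $\nu$-value $\nu(W)$. Moreover, $\cY$ has a coding.
\end{lemma}

\begin{proof}
Cut $u\in\cZ$ after each $\tc$ and after each non-final maximal run of $\tb$'s. This identifies $\cZ$ with the set of products
$$u=g_1\cdots g_k\,\ta^i\tb^j,\qquad k\ge0,\ i\ge1,\ j\ge0,$$
where each factor $g_h$ is either $\ta^l\tc$ with $l\ge0$, or $\ta^l\tb^{l'}$ with $l,l'\ge1$. Here $\nu(u)=k$ if $j=0$, and $\nu(u)=k+1$ otherwise.

Given $W=[u;P_1,\ldots,P_{|u|}]\in\cQ$, write $P_1,\ldots,P_{|u|}$ under the successive letters of $u$. If $g_h=\ta^l\tc$, let $\eta_h$ be the sequence under $g_h$, and let $\mu_h=\varnothing$. If $g_h=\ta^l\tb^{l'}$, let $\eta_h$ and $\mu_h$ be the sequences under $\ta^l$ and $\tb^{l'}$. Let $\beta$ and $\gamma$ be the sequences under the final $\ta^i$ and $\tb^j$. The resulting long code is $\Gamma(W)$. This is clearly reversible, and it has the stated size and $\nu$-value.

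Next, take $(P_0,\ldots,P_l)\in\cY$, and write $P_0=[u;Q_1,\ldots,Q_q]$. We assign to it the code
$$\begin{cases}
(\gamma),\text{ with }\gamma=(Q_1,\ldots,Q_q), & \text{if $l=0$ and $u=\tb^q$},\\
\Gamma\big([\ta^{j-1}\tc u';Q_1,\ldots,Q_q]\big), & \text{if $l=0$ and $u=\tb^ju'$ with $u'\in\cZ$},\\
\Gamma\big([\ta^lu;P_1,\ldots,P_l,Q_1,\ldots,Q_q]\big), & \text{if $l\ge1$}.
\end{cases}$$
The words $\ta^{j-1}\tc u'$ run once through the members of $\cZ$ in which the first letter other than $\ta$ is $\tc$. The words $\ta^lu$ run once through the other members. So every code arises exactly once. Size and $\nu$ are preserved in each case.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Lambda}]
Let $e\mapsto(m,W)$ as in Lemma \ref{le:Dyck}. Let $Y_0\in\cY$ be the element with code $\Gamma(W)$, or with code $(\varnothing)$ if $W$ is empty. Let $Y_{i+1}$ be the element with short code $(Y_i)$. Every element of $\cY$ equals $Y_m$ for exactly one pair $(m,W)$. Also,
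$$|Y_m|=m+1+\up(W)=|e|,\qquad \nu(Y_m)=m+\nu(W)=\asc(e).$$
We define $\Lambda(e)$ as the image of $Y_m$ under the bijection $\cY\to\fA$ of Lemma \ref{le:transfer}.
\end{proof}

\section{Burstein's third conjecture with two Eulerian statistics}

The \textit{increasing binary tree} of a permutation $\pi$ has the smallest entry as its root. Its left and right subtrees are the trees of the factors to the left and right of that entry \cite[Sect.~1.5]{Sta}. Reading the nodes from left to right returns $\pi$. There are $\des(\pi)$ nodes with a left child and $\asc(\pi)$ nodes with a right child. \textit{Postorder} lists the left subtree, then the right subtree, then the root. It agrees with the left-to-right order on any two nodes neither of which is an ancestor of the other.

Let $V(b)$ be the subword of $\pi$ formed by the entries that exceed $b$ and follow $b$ in postorder. If $z$ is the nearest smaller entry to the right of $b$, then $V(b)$ consists of the entries to the right of $z$ that exceed $b$. If there is no such $z$, then $V(b)$ is empty. In particular, $V(b)$ is closed under taking descendants.

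\begin{lemma}\label{le:V}
A permutation lies in $\fB$ (resp.~$\fC$) if and only if every $V(b)$ is a decreasing (resp.~increasing) interval.
\end{lemma}

\begin{proof}
With $z$ as above, $V(b)$ consists of the entries of $O(z)$ that exceed $b$. Conversely, a nonempty $O(z)$ is a suffix of $V(b)$, where $b$ is the smallest entry to the left of $z$ that exceeds $z$. Now apply Lemma \ref{le:local}.
\end{proof}

\begin{definition}
A \textit{decorated tree} is a nonempty unlabelled binary tree with the following extra data. Some leaves are \textit{starred}, and each of these has a positive integer \textit{length}. The postorder list of nodes is cut into consecutive \textit{blocks}. Each block is either a single unstarred node, or a \textit{long block}, which begins with an unstarred node and ends with a starred leaf.
\end{definition}

The \textit{$\fB$-reading} (resp.~\textit{$\fC$-reading}) of a decorated tree is the permutation obtained as follows.
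\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Replace each starred leaf of length $j$ by a path of $j$ \textit{raised} nodes joined by left (resp.~right) edges.
\item Allot intervals of labels to the blocks, with larger labels going to earlier blocks.
\item In each block, give the largest labels to the raised nodes, decreasing (resp.~increasing) from left to right. Give the remaining labels to the other nodes, decreasing in postorder.
\item Read all labels from left to right.
\end{enumerate}

\begin{lemma}\label{le:trees}
The two readings are bijections from decorated trees to $\fB$ and $\fC$, respectively.
\end{lemma}

\begin{proof}
An unstarred node receives a smaller label than all nodes before it in postorder, and labels increase down each raised path. So the labelled tree is the increasing binary tree of its reading.

If $b$ is unstarred, then $V(b)$ consists of the raised nodes of its block that follow it in postorder. If $b$ is raised, then $V(b)$ is empty in the $\fB$-reading, and consists of the later raised paths of its block in the $\fC$-reading. By Lemma \ref{le:V}, the readings lie in the stated classes.

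The decoration can be recovered from the reading. The block that begins at $b$ is $\{b\}$ if $V(b)$ is empty. Otherwise, it ends at the last node of $V(b)$ in postorder, and its raised nodes are those of $V(b)$. This proves injectivity.

For surjectivity, take $\pi$ in $\fB$ (resp.~$\fC$), and cut its postorder list into blocks by the rule just given. Let $b$ begin a block, and assume inductively that the earlier blocks carry the largest labels. If $V(b)$ is empty, then $b$ is the largest remaining label.

Otherwise, let $c\in V(b)$ end the block, and let $y\ne b$ be a node of the block outside $V(b)$. Then $y<b<c$, and the interval $V(y)$ contains $c$ but not $b$. So $y$ exceeds every later node that is smaller than $b$. It follows that the nodes of the block outside $V(b)$ are $b,b-1,b-2,\ldots$ in postorder. Thus the block carries the largest remaining labels, arranged as in step (3).

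Finally, $V(b)$ is closed under descendants and is decreasing (resp.~increasing). So none of its nodes has a right (resp.~left) child. Its connected components are therefore paths of the kind used in step (1), and contracting them gives a decorated tree with reading $\pi$.
\end{proof}

We now encode a decorated tree by a word whose symbols are the \textit{letters} $\rU,\rL,\rR,\rD$ and the \textit{tokens} $\diamond,*_1,*_2,\ldots$. For each unstarred node $y$, in postorder, write a \textit{syllable} consisting of
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item the letter $\rU$, $\rL$, $\rR$ or $\rD$, according as $y$ has no child, only a left child, only a right child, or two children;
\item a star $*_j$ for each starred leaf between the previous unstarred node and $y$, in order, where $j$ is its length;
\item the token $\diamond$, if $y$ begins a long block.
\end{enumerate}
Finish with an extra syllable $\rD$. We call this word the \textit{score} of the tree. The \textit{leaf symbols} are $\rU$ and the stars. The \textit{height} of a word is its number of leaf symbols minus its number of $\rD$'s. Any word that begins with a letter is divided into syllables by cutting before each letter.

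\begin{lemma}\label{le:score}
Taking scores is a bijection from decorated trees to the words with the following properties.
\begin{enumerate}[label=\textup{(S\arabic*)},leftmargin=*]
\item The first symbol is $\rU$.
\item The tokens, read by themselves, form a possibly empty sequence of groups, each consisting of a $\diamond$ and then one or more stars. In the whole word, no $\diamond$ is immediately followed by a token.
\item The height is positive after each syllable but the last, and zero after the last.
\end{enumerate}
\end{lemma}

\begin{proof}
Recall that a list of node types is the postorder list of a unique binary tree exactly when all its nonempty prefixes have positive height and its total height is $1$. So every score has the three properties.

Conversely, take a word with these properties. Its last syllable lowers the height, and its last token, if any, is a star. So the last syllable is a bare $\rD$. Delete it, and move the tokens of each other syllable in front of its letter. Ignoring the $\diamond$'s, we get the postorder list of a binary tree. Each $\diamond$ now stands immediately before a letter, and the corresponding long block runs from this letter to the last star of the group. This inverts the encoding.
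\end{proof}

Call a symbol of a score \textit{marked} if it is immediately followed by a token. Let $L,R,D$ count the letters $\rL,\rR,\rD$, and let $L_0,R_0,D_0$ count the unmarked ones. Let $U_0$ count all unmarked leaf symbols. Let $\rho$ be the total length of the stars, and let $\ell$ be $\rho$ minus the number of stars.

\begin{lemma}\label{le:stat}
The $\fB$-reading $\pi$ and the $\fC$-reading $\pi'$ of a decorated tree satisfy
\begin{align*}
\des(\pi)&=L+D+\ell-1,& \ides(\pi)&=L_0+U_0+\rho-1,\\
\asc(\pi')&=R+D+\ell-1,& \iasc(\pi')&=R_0+D_0+\rho-1.
\end{align*}
\end{lemma}

\begin{proof}
The formulas on the left count left and right edges. For the others, let $K$ be the number of long blocks. We count the entries $y$ for which $y+1$ stands to the right of $y$.

\textbf{(1).} \textit{$y$ begins a long block.} Then $y+1\in V(y)$, so $y$ is counted. This contributes $K$.

\textbf{(2).} \textit{$y$ is any other unstarred node.} Unless $y$ is the largest entry, $y+1$ is the previous unstarred node in postorder. It stands to the right of $y$ exactly when $y$ has an unstarred right child. This means that the letter of $y$ is an unmarked $\rR$ or $\rD$. Excluding the extra $\rD$, we get the contribution $R_0+D_0-1$.

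\textbf{(3).} \textit{$y$ is raised.} Suppose that $y$ is the largest label of its block. Then $y+1$, if it exists, precedes $y$ in postorder and is not a descendant of $y$, so $y$ is not counted. The other $\rho-K$ raised nodes are all counted in $\pi'$, and none of them is counted in $\pi$.

This gives $\iasc(\pi')$, and also $\iasc(\pi)=K+R_0+D_0-1$. Each syllable has exactly one unmarked symbol, namely its last. So there are $N=K+U_0+L_0+R_0+D_0$ syllables, and $|\pi|=N-1+\rho$. Now use $\ides(\pi)=|\pi|-1-\iasc(\pi)$.
\end{proof}

It remains to exchange $U_0$ with $D_0$, which is the key step. The argument is modelled on the least action principle for abelian networks \cite{BL}, although no result of that theory is needed.

\begin{lemma}\label{le:swap}
There is an involution on scores that preserves the sequence of letters, the sequence of tokens, and the marks of all $\rL$'s and $\rR$'s, and that exchanges the sequence of marks of the leaf symbols with that of the $\rD$'s.
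\end{lemma}

\begin{proof}
Let $S$ be a score with $N$ letters and $J$ tokens. It has the same number $q$ of leaf symbols as of $\rD$'s. Let $\varepsilon,\delta\in\{0,1\}^q$ list their respective marks, with $1$ meaning marked. Note that $S$ has exactly $J$ marked symbols.

For $(\alpha,\beta)$ equal to $(\varepsilon,\delta)$ or $(\delta,\varepsilon)$, we build a word $S(\alpha,\beta)$, starting with the first letter of $S$. Each symbol receives a bit as it is written:
\begin{itemize}[leftmargin=*,label=$\triangleright$]
\item a leaf symbol receives the next unused bit of $\alpha$;
\item a $\rD$ receives the next unused bit of $\beta$;
\item an $\rL$ or $\rR$ receives its mark in $S$, and a $\diamond$ receives $0$.
\end{itemize}
If the bit is $1$, we write the next unused token of $S$. If it is $0$, we write the next unused letter of $S$, and stop if there is none. We never run out of bits, since at most $q$ leaf symbols and $q$ letters $\rD$ can be written. We never run out of tokens, since only $J$ bits equal to $1$ are available. So $S(\alpha,\beta)$ is well defined and has $N$ syllables. Clearly $S(\varepsilon,\delta)=S$. We claim that $S(\delta,\varepsilon)$ is a score and uses all bits and all tokens.

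Among the first $i$ letters of $S$, let $u_i$ count the $\rU$'s, let $d_i$ count the $\rD$'s, and let $h_i$ count the marked $\rL$'s and $\rR$'s. Let $g(k)$ be the number of stars among the first $k$ tokens. For $0\le b\le q$, put
$$f_i(b):=u_i+g\big(h_i+\alpha_1+\cdots+\alpha_b+\beta_1+\cdots+\beta_{d_i}\big).$$
Let $b_i$ be the number of leaf symbols in the first $i$ syllables of $S(\alpha,\beta)$. These syllables contain as many tokens as bits equal to $1$. Hence
\begin{equation}\label{eq:fixed}
f_i(b_i)=b_i.
\end{equation}
Moreover,
\begin{equation}\label{eq:least}
f_i(b)>b\qquad\text{for }0\le b<b_i.
\end{equation}
To see this, consider the prefix that ends with the $(b+1)$-th leaf symbol. Each token in it is called for by a bit of an earlier symbol. The earlier symbols lie in the first $i$ syllables and include only $b$ leaf symbols. So the prefix has at most $f_i(b)$ leaf symbols.

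The point is that $f_i(d_i)$ is the same for both choices of $(\alpha,\beta)$. Applying (S3) and \eqref{eq:least} to $S$ gives $f_i(d_i)>d_i$ for $1\le i<N$. Applying \eqref{eq:fixed} to $S(\delta,\varepsilon)$ then shows that its height $b_i-d_i$ is nonzero for $1\le i<N$. This height is positive for $i=1$ and falls by at most $1$ per syllable. So it is positive for all $i<N$, and $b_N\ge d_N=q$.

Hence $b_N=q$, and (S3) holds. All bits are used, and therefore all $J$ tokens are used. Properties (S1) and (S2) now hold by construction, which proves the claim. The bits are precisely the marks of the new score, so applying the construction twice returns $S$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Psi}]
Given $\pi\in\fB_n$, take the score of the decorated tree with $\fB$-reading $\pi$. Apply Lemma \ref{le:swap}, and then interchange the letters $\rL$ and $\rR$. Let $\Psi(\pi)$ be the $\fC$-reading of the resulting decorated tree. Every step is bijective. The quantities $N$, $D$, $\rho$ and $\ell$ are unchanged, while $(L,L_0,U_0)$ and $(R,R_0,D_0)$ are exchanged. So $\Psi(\pi)\in\fC_n$, and Lemma \ref{le:stat} gives \eqref{eq:Psi}.
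\end{proof}

The last assertion of Theorem \ref{th:main} now follows from Lemma \ref{le:transfer}, so that theorem is proved.

\begin{example}
The permutation $316524\in\fB_6$ has postorder list $365421$, with the single long block $3654$. The marks of its score are $\varepsilon=110$ and $\delta=100$, and the involution acts by
$$\rU{\diamond}\ \ \rD{*_2}{*_1}\ \ \rD\ \ \rD\quad\longmapsto\quad \rU{\diamond}\ \ \rD{*_2}\ \ \rD{*_1}\ \ \rD.$$
Thus $\Psi(316524)=324516$, and both sides of \eqref{eq:Psi} equal $(3,3)$.
\end{example}

\begin{corollary}\label{cor:family}
For every $k\ge3$, the pair $(\des,\ides)$ over the members of $\fB_n$ avoiding $21\,k(k-1)\cdots3$ is equidistributed with $(\asc,\iasc)$ over the members of $\fC_n$ avoiding $21\,34\cdots k$.
\end{corollary}

\begin{proof}
In either class, the extra condition says that every $O(z)$ has fewer than $k-2$ entries. By the proofs of Lemmas \ref{le:V} and \ref{le:trees}, this means that the stars in each group of tokens have total length less than $k-2$. The map $\Psi$ preserves the sequence of tokens.
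\end{proof}

For $k=4$, this says that $(\des,\ides)$ and $(\asc,\iasc)$ are equidistributed over $\fS_n(2134,2143)$. The symmetry of $\des$ alone is known, since this set is invariant under the modified Foata--Strehl action \cite{Bra}; see Chen and Lin \cite[Lemma 3.4]{CL}. Our interchange of $\rL$ and $\rR$ is borrowed from that action.

\section{The double Eulerian generating function}

We count scores by the kernel method. At $x=0$, equation \eqref{eq:quartic} reduces to $\xi^2=s$. Its roots are simple, so the series $\xi_\pm\in\mathbb{Q}(\sqrt{s},t)[[x]]$ exist and are unique.

\begin{proof}[Proof of \eqref{eq:double}]
The two sums agree by \eqref{eq:Psi}; call them $E$. Give each letter the weight $x$. Give each $\rR$ or $\rD$ an extra factor $s$ if it is marked, and $st$ if it is unmarked. Give $\diamond$ the weight $1$, and $*_j$ the weight $(xt)^js^{j-1}$. The weights of all the stars sum to $\kappa$. By Lemma \ref{le:stat}, the total weight of all scores is $xstE$.

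We generate words satisfying (S1) syllable by syllable, keeping a state in $\{0,1\}$ that starts at $0$. In state $0$, the next token must be $\diamond$; it ends its syllable and leads to state $1$. In state $1$, the next token must be a star, after which either state may be chosen. No syllable may be added once a completed syllable leaves the height at zero. By Lemma \ref{le:score}, scores correspond bijectively to the runs of this process that end at height $0$ in state $0$.

Fix $\xi\in\{\xi_+,\xi_-\}$, and put $y=\kappa\xi^2$ and $\lambda=\kappa\xi/(1-\kappa\xi)$. Then $\lambda^2=\kappa y(1+\lambda)^2$. Give a run that ends at height $h$ in state $i$ the extra factor $y^h\lambda^i$.

Let $M_i$ be the total weight of the nonempty token strings that can complete a syllable from state $i$, including a factor $y$ for each star and the factor for the final state. Then
$$M_0=\lambda,\qquad M_1=\kappa y(1+\lambda+M_0+M_1).$$
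The unique solution has $M_1=\lambda^2$, so $M_i=\lambda\cdot\lambda^i$ in both states. Appending a syllable in all possible ways therefore multiplies the weight of a run of positive height by
\begin{align*}
&x\left(y(1+\lambda)+(1+\lambda)+s(t+\lambda)+\frac{s(t+\lambda)}{y}\right)\\
&\qquad=\frac{x(1+\kappa\xi^2)\big(\kappa\xi^2+s(1-t)\kappa\xi+st\big)}{\kappa\xi^2(1-\kappa\xi)}=\frac{xt(1+s\kappa)}{\kappa}=1,
\end{align*}
where we used \eqref{eq:quartic}.

Let $P$ be the total weight of the runs of positive height, which is a well-defined power series in $x$. The runs of height zero have total weight $xstE+C\lambda$, where the series $C$ does not depend on $\xi$. The runs with one syllable have total weight $xy(1+\lambda)$. Hence
$$P+xstE+C\lambda=xy(1+\lambda)+P.$$
Cancelling $P$ and multiplying by $1-\kappa\xi$, we find that both $\xi_+$ and $\xi_-$ satisfy
$$x\kappa\xi^2+(xstE-C)\kappa\xi-xstE=0.$$
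They are distinct, so their product is $-stE/\kappa$, as required.
\end{proof}

The expansion of \eqref{eq:double} begins
\begin{align*}
E&=x+(1+st)x^2+(1+4st+s^2t^2)x^3\\
&\quad+(1+9st+s^2t+st^2+10s^2t^2+s^3t^3)x^4+\cdots.
\end{align*}

\section{Conclusion}

One may ask whether $\des$ can be added to the triple in \eqref{eq:Phi}. It cannot. Consider the permutations of length $6$ with $\LMI=\{1,2\}$ and two descents. For first entry $6,5,4,3,2$, there are $10,1,1,1,10$ of them in $\fA_6$, and $10,10,4,0,0$ of them in $\fB_6$. The totals are $23$ and $24$.

The maps $\Lambda$ and $\Phi$ are recursive, whereas $\Psi$ is direct. It would be interesting to find a direct description of $\Lambda$, and natural statistics on $\bI_n(0021)$ that correspond to $\LMI$ and $\rma$.

\end{document}
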